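\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathbf G}
\newcommand{\X}{\mathbf X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\vep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dKS}{\mathrm d_{KS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{df}[lemma]{Definition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Berry--Esseen bounds for random simplices]{Sharp Berry--Esseen bounds for rotationally invariant random simplices and all their linear images}
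\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random simplex, logarithmic volume, elliptical distribution, Berry--Esseen bound, random determinant}
\subjclass[2010]{Primary: 60F05, 52A23. Secondary: 60D05, 60B20}

\begin{abstract}
Let $X_1,\dots,X_p$ be independent vectors in $\R^n$ with density proportional to $G(\|s\|_2)e^{-nH(\|s\|_2)}$. Heiny, Johnston and Prochno proved a Berry--Esseen bound for the log-volume of the simplex that these vectors span with the origin. For $p\le n/2$ their bound has order $1/p$. We improve it to $1/\sqrt{np}$ and find the exact leading constant, uniformly in $1\le p\le n$.

We then treat the simplex spanned by $AX_1,\dots,AX_p$, where $A$ is any matrix of rank at least $p$. We prove a Berry--Esseen bound and an Edgeworth expansion whose rate is an explicit function of the singular values of $A$ and whose constants do not depend on $A$. The order of this rate lies between $1/\sqrt{np}$ and $1/\log^{3/2}(p+1)$, and every order in this range is attained.
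\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random simplices in high dimension}
For $y_1,\dots,y_p\in\R^n$, let $\Delta(y_1,\dots,y_p)$ be the convex hull of $0,y_1,\dots,y_p$. Its $p$-volume is $\frac1{p!}\det(\langle y_i,y_j\rangle)^{1/2}$. For independent uniform points $\Theta_i$ on the unit sphere, Miles \cite{Mi} showed that
\begin{equation}\label{miles}
\det(\langle\Theta_i,\Theta_j\rangle)_{i,j\le p}\overset{\rm d}=\prod_{j=1}^{p-1}\beta_{(n-j)/2,\,j/2},
\end{equation}
where the factors are independent beta variables. The log-volume of a simplex with independent rotationally invariant vertices is therefore a sum of independent terms. Grote, Kabluchko and Th\"ale \cite{GKT} used identities of this kind to obtain Berry--Esseen bounds in the classical models.

Write $\wt Z=(Z-\E Z)/\sqrt{\Var Z}$, let $\cN$ be a standard Gaussian variable, and let $\dKS$ be the Kolmogorov--Smirnov distance. Heiny, Johnston and Prochno \cite{HJP} considered vertices with law
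\begin{equation}\label{mu}
\mu^n(\mathrm ds)=Z_n^{-1}G(\|s\|_2)e^{-nH(\|s\|_2)}\dd s .
\end{equation}
For admissible $(G,H)$, their main theorem \cite[Theorem C]{HJP} says that the log-volume $W$ satisfies
\begin{equation}\label{old}
\dKS(\wt W,\cN)\le C_{G,H}\frac{\theta^2}{n(1-\theta)[\log\frac1{1-\theta}-\theta]^{3/2}},\qquad\theta=\frac{p-1}n .
\end{equation}
For $2\le p\le n/2$ this is of order $1/p$. For vertices on the unit sphere, Zhao \cite{Zh} has since found the exact asymptotics of the distance.

\subsection{Elliptical random simplices}
Applying a matrix $A$ to a rotationally invariant vector produces an elliptical one. When $p<n$, the distortion of the volume depends on the random subspace spanned by the vertices, and \eqref{miles} no longer determines the law. Gusakova, Heiny and Th\"ale \cite{GHT} proved a central limit theorem when $p/n\to\gamma\in(0,1)$ and $AA^\top$ approaches a multiple of the identity in Frobenius norm. They suggested that the last condition could be relaxed or removed. Shan and Li \cite{SL} relaxed it, but still require a bounded condition number and an asymptotically constant spectrum. Neither theorem gives a rate. For Gaussian vertices and well-conditioned $A$, asymptotic normality in the proportional regime also follows from \cite{BS}.

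\subsection{A summary of the results and methods}
Our results are as follows.
\begin{itemize}
\item We prove a Berry--Esseen bound for every $p\le n$ and every $A$ of rank at least $p$ (Theorem \ref{A}). For $A=I$ and $p\le n/2$ it replaces $1/p$ by $1/\sqrt{np}$.
\item We identify the leading term of the error, which shows that the bound is sharp (Theorem \ref{B}).
\item We allow general radial laws, including the constant radius of \cite{GHT,SL} (Theorem \ref{C}).
\end{itemize}

Most of the work concerns $F=\log\det(\G^\top A^\top A\G)$ for a Gaussian matrix $\G$. We write $F$ as a Gaussian divergence plus a small remainder and integrate by parts repeatedly. This strategy comes from the Malliavin--Stein method \cite{Ch,NP}, and approximate divergences were used for $\beta$-ensembles in \cite{LLW,AHMP}. Integration by parts for resolvents of correlated Wishart matrices is also well established \cite{HKLNP}. The difficulty here is that the spectrum of $A$ may occupy arbitrarily many scales, and that the matrix may be nearly singular. We use a vector field that preserves the rank of $\G$, so that derivatives of $F$ along it are bounded, and we show that different scales interact with exponentially decaying strength.

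\subsection*{Organization}
Section \ref{sec:main} states the results. Sections \ref{sec:ibp}--\ref{sec:large} treat Gaussian determinants, Section \ref{sec:laplace} treats the radii, and Section \ref{sec:proofs} combines the two.

\section{Main results}\label{sec:main}

\subsection{The rate}
Let $A$ be an $n\times n$ matrix of rank at least $p$, and let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be the eigenvalues of $A^\top A$. Define weights
\[
\pi_k=\frac{x\lambda_k}{1+x\lambda_k},\qquad\text{where $x$ solves }\sum_k\pi_k=p .
\]
This is the Marchenko--Pastur equation at the origin. If the rank equals $p$, we take $\pi_k=\mathbf 1_{k\le p}$. Put $S_j=\sum_k\pi_k^j$ and
\[
q=p-S_2,\qquad\sigma^2=\log\frac{p+1}{q+1},\qquad\kappa=\frac{S_3}{p(q+1)},\qquad\vep=\vep(A,p)=\frac\kappa{\sigma^3}.
\]
Since $S_2^2/p\le S_3\le S_2^{3/2}$, we have
\begin{align}
\sigma^2&\asymp S_2/p,&\kappa&\asymp S_3/p^2,&S_2^{1/2}p^{-3/2}\lesssim\vep&\lesssim p^{-1/2}&&\text{if }S_2\le p/16,\label{small}\\
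\sigma^2&\gtrsim1,&\kappa&\asymp1/(q+1),&p^{-1}\lesssim\vep&\lesssim\log^{-3/2}(p+1)&&\text{if }S_2>p/16.\label{large}
\end{align}
As $S_2\ge p^2/n$, in all cases
\begin{equation}\label{range}
(np)^{-1/2}\lesssim\vep(A,p)\lesssim\log^{-3/2}(p+1).
\end{equation}

\subsection{A Berry--Esseen theorem for every linear image}

\begin{df}\label{adm}
Put $g(s)=G(e^s)$ and $h(s)=H(e^s)-s$. The pair $(G,H)$ is \emph{admissible} if there are $s_0\in\R$ and $a,c,C>0$ such that $g(s_0)>0$ and
\begin{itemize}
\item $h(s_0+x)=h(s_0)+\frac a2x^2+O(|x|^3)$ and $g(s_0+x)=g(s_0)+O(|x|)$ as $x\to0$;
\item $h(s_0+x)\ge h(s_0)+c\log(1+x^2)$ and $0\le g(s_0+x)\le C(1+|x|)^C$ for all $x$.
\end{itemize}
\end{df}

These conditions follow from radial admissibility in the sense of \cite{HJP}, with $h$ normalized to vanish at its minimum as in the proofs there. We do not need their unimodality assumption. For independent $X_1,\dots,X_p$ with law \eqref{mu}, let
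\[
W=\log\Vol_p\Delta(AX_1,\dots,AX_p).
\]

\begin{thmalpha}\label{A}
For each admissible pair there are $C$ and $n_0$, depending only on $(G,H)$, such that for all $n\ge n_0$, all $1\le p\le n$ and all $A$ of rank at least $p$,
\[
\dKS(\wt W,\cN)\le C\,\vep(A,p).
\]
\end{thmalpha}

The rank condition is necessary, since otherwise the volume vanishes. Here are some special cases.
\begin{itemize}
\item If $A=I$, or if $A$ has bounded condition number, then
\[
\vep\asymp\frac{p}{n(n-p+1)\log^{3/2}\frac{n+1}{n-p+1}}.
\]
For $p\le n/2$ this is of order $1/\sqrt{np}$, which improves \eqref{old} by a factor $\sqrt{p/n}$. For $p>n/2$ it has the order of \eqref{old}.
\item If $\lambda_k=k^{-\alpha}$ with $\alpha>1$ fixed and $p\le n/2$, then $\vep\asymp1/p$.
\item If $\lambda_k=2^{-k}$, then $\vep\asymp\log^{-3/2}(p+1)$.
\end{itemize}

\subsection{The leading term}
Let $\Phi$ and $\varphi$ be the standard Gaussian distribution function and density, and put $\Phi_\gamma(x)=\Phi(x)-\frac\gamma6(x^2-1)\varphi(x)$. Let $\psi_k=(\log\Gamma)^{(k+1)}$.

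\begin{thmalpha}\label{B}
Let $(G,H)$ be admissible. Suppose that $g$ is differentiable at $s_0$ and that $h(s_0+x)=h(s_0)+\frac a2x^2+\frac b6x^3+o(|x|^3)$. Along any sequence of $(n,p,A)$ with $\vep\to0$, the skewness $\gamma=\E\wt W^3$ is $O(\vep)$, and
\[
\sup_x|\P(\wt W\le x)-\Phi_\gamma(x)|=o(\vep),\qquad\dKS(\wt W,\cN)=\frac{|\gamma|}{6\sqrt{2\pi}}+o(\vep).
\]
For $A=I$ and $n\to\infty$, uniformly in $1\le p\le n$,
\begin{equation}\label{gamma}
\gamma=-\frac{\frac{bp}{a^3n^2}+\frac18\sum_{j=1}^{p-1}\big[\psi_2(\frac n2)-\psi_2(\frac{n-j}2)\big]}{\Big(\frac p{an}+\frac14\sum_{j=1}^{p-1}\big[\psi_1(\frac{n-j}2)-\psi_1(\frac n2)\big]\Big)^{3/2}}+o(\vep).
\end{equation}
\end{thmalpha}

It follows that Theorem \ref{A} has the exact order in each of the following families.
\begin{itemize}
\item Let $A=I$ and $b>0$. The numerator in \eqref{gamma} is of order $\sum_{j=0}^{p-1}(n-j)^{-2}$ and the bracket below it is of order $\sum_{j=0}^{p-1}(n-j)^{-1}$. Hence $\dKS\asymp\vep$ for all $p$. If $p=o(n)$ and $b\ne0$, then
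\[
\dKS(\wt W,\cN)\sim\frac{|b|\,a^{-3/2}}{6\sqrt{2\pi np}}.
\]
\item Take Gaussian vertices ($a=2$, $b=4$) and let $A$ be an orthogonal projection. This is the previous case with $n$ replaced by the rank. Varying the rank gives every order allowed by \eqref{range}.
\item Take Gaussian vertices, let $l$ eigenvalues equal $\lambda$ and the others equal $1$, where $p^2/n\le l\le p/2$. As $\lambda\to\infty$, the rescaled Gram determinant decreases to a product $\prod_{j=0}^{l-1}\chi^2_{p-j}\prod_{j=0}^{p-l-1}\chi^2_{n-l-j}$ of independent variables. For large $\lambda$ this gives $|\gamma|\asymp(lp)^{-1/2}\asymp\vep$.
\end{itemize}
We do not evaluate $\gamma$ in closed form for general $A$. Nor do we claim a matching lower bound for every single model, since $\gamma$ can be $o(\vep)$, as it is when $A=I$, $b=0$ and $p=o(n)$.

\subsection{General radial laws}

\begin{thmalpha}\label{C}
Let $X_1,\dots,X_p$ be independent with a common rotationally invariant law such that $\log\|X_1\|_2$ has finite variance, and put $\Xi=\sum_i\log\|X_i\|_2^2$. Suppose that
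\[
n\Var(\log\|X_1\|_2)+\frac{p-1}n\ge c>0 .
\]
Then for every $A$ of rank at least $p$,
\[
\dKS(\wt W,\cN)\le2\,\dKS(\wt\Xi,\cN)+C\vep(A,p),
\]
where $C$ depends only on $c$. The first term is omitted if the radius is constant.
\end{thmalpha}

In the setting of \cite{GHT,SL}, this gives a rate for the log-volume standardized by its mean and variance, with no condition on the spectrum.

\subsection{The random matrix formulation}
Let $\G$ be an $n\times p$ matrix of independent standard Gaussian entries, with rows $g_k^\top$. Put
\[
\Lambda=\diag(\lambda_k),\qquad M=\G^\top\Lambda\G=\sum_k\lambda_kg_kg_k^\top,\qquad F=\log\det M .
\]

\begin{thmalpha}\label{D}
For every integer $L\ge2$ there are $\vep_0,C>0$ such that, if $\vep\le\vep_0$, then $\Var F\asymp\sigma^2$, $|\E\wt F^3|\le C\vep$, and for all $t\in\R$,
\[
\Big|\E e^{it\wt F}-e^{-t^2/2}\Big(1+\frac{\E\wt F^3}6(it)^3\Big)\Big|\le C\vep^{4/3}t^4e^{-t^2/2}+C\vep^L\min(1,t^4).
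\]
\end{thmalpha}

The arbitrary power $L$ will allow us to divide out the Gaussian radii.

\section{Gaussian integration by parts}\label{sec:ibp}

\subsection{Conventions and standard facts}
In Sections \ref{sec:ibp}--\ref{sec:large} we fix $L$ and assume that $\vep$ is small. Constants depend only on $L$, and so do the orders of all derivatives and moments that occur. We write $Z\prec a$ if $\|Z\|_r:=(\E|Z|^r)^{1/r}\lesssim a$ for all the orders $r$ needed. Such bounds can be multiplied, summed and integrated, by the inequalities of H\"older and Minkowski. For matrices, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Frobenius norm.

For a vector field $V$ on $\R^{n\times p}$, put $\partial_V=\langle V,\nabla\rangle$ and $\delta V=\langle V,\G\rangle-\operatorname{div}V$. Then $\E[Z\,\delta V]=\E\,\partial_VZ$. If $Z=\delta V+Z'$, then testing against an odd power of $Z$ gives, for even $r$,
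\begin{equation}\label{moment}
\|Z\|_r\lesssim\|\partial_VZ\|_r^{1/2}+\|Z'\|_r .
\end{equation}
The set $\{\det M=0\}$ contributes no boundary terms below. Indeed, one may insert a smooth cutoff $\chi(F/j)$ and let $j\to\infty$, because the derivatives of $F$ that we use have enough moments.

We use three standard facts.
\begin{itemize}
\item[(G1)] The least singular value of an $\ell\times p$ standard Gaussian matrix, with $d=\ell-p+1\ge1$, is at most $td/\sqrt\ell$ with probability at most $(et)^d$ \cite[Lemma 4.1]{CD}.
\item[(G2)] If $w_k\in[0,1]$ and $\sum w_k\ge\ell\ge2p$, with $\ell$ a large integer, then $\|(\sum w_kg_kg_k^\top)^{-1}\|\prec1/\ell$. This follows from (G1) and the convexity of $B\mapsto\|B^{-1}\|$, since $w$ dominates a convex combination of indicators of $\ell$-sets.
\item[(G3)] A nonzero polynomial $f$ of bounded degree in Gaussian variables satisfies $\log(|f|/\|f\|_2)\prec1$ \cite{CW}.
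\end{itemize}

\subsection{An expansion criterion}

\begin{lemma}\label{criterion}
Suppose that a vector field $V$, with $\partial=\partial_V$, satisfies
\[
F-\E F=\delta V+\cE,\qquad\partial F=v+\cT,
\]
where $v\asymp\sigma^2$ is a constant. Suppose also that, for $0\le j\le3L$,
\begin{equation}\label{hyp}
\partial^j\cE\prec\kappa^{(j+1)/3},\qquad\partial^j\cT\prec\kappa^{(j+2)/3}.
\end{equation}
Then the conclusion of Theorem \ref{D} holds.
\end{lemma}

\begin{proof}
Center $F$, and divide $F$, $V$ and $\cE$ by $\sqrt v$. Then $v=1$, and \eqref{hyp} holds with $\vep$ in place of $\kappa$. Give $\partial^j\cE$ degree $j+1$ and $\partial^j\cT$ degree $j+2$. A monomial $Z$ of degree $d\le3L+1$ in these variables satisfies $Z\prec\vep^{d/3}$. Put $f_Z(t)=e^{t^2/2}\E[Ze^{itF}]$. Integration by parts gives
\[
f_Z(t)=\E Z+\int_0^t\big(if_{\partial Z+Z\cE}(s)-sf_{Z\cT}(s)\big)\dd s .
\]
Start with $Z=1$ and iterate until every remaining monomial has degree at least $3L$. At each step the power of $t$ and the degree rise by the same amount. Since $\int_0^t(1+s)e^{s^2/2}\dd s\lesssim e^{t^2/2}$ for $t\ge0$, we obtain
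\[
\E e^{itF}=e^{-t^2/2}\sum_{d<3L}c_d(it)^d+O\big(\vep^L\min(1,|t|^{3L})\big),\qquad c_d=O(\vep^{d/3}).
\]
Comparing Taylor coefficients gives $c_0=1$, $c_1=0$, $\Var F=1+2c_2$ and $\E F^3=6c_3$. For $|t|\le\vep^{-1/3}$ the sum equals $e^{-c_2t^2}(1+c_3(it)^3+O(\vep^{4/3}t^4))$. For larger $|t|$, all terms with a Gaussian factor are $O(\vep^L)$. It remains to rescale $t$.
\end{proof}

\section{Gaussian determinants with small weights}\label{sec:small}

In this section $S_2\le p/16$. Scale $\Lambda$ so that $\pi_k=\lambda_k/(1+\lambda_k)$. Put $\Pi=\diag(\pi_k)$ and $J=\{k:\pi_k>1/2\}$, so that $\#J\le4S_2\le p/4$. Let
\[
B=p^{-1/2}\Pi^{1/2}\G,\qquad\mathbf H=\begin{pmatrix}I-\Pi&B\\-B^\top&0\end{pmatrix}.
\]
Then $F-\log\det\mathbf H$ is constant, and the lower right block of $\mathbf H^{-1}$ is $pM^{-1}$.

\begin{lemma}\label{H}
We have $\|\mathbf H^{-1}\|\prec1$, $|\nabla_{g_k}F|\prec\pi_k/\sqrt p$ and $\Var F\asymp S_2/p$.
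\end{lemma}

\begin{proof}
The integer $\ell=\lfloor p^2/(4S_2)\rfloor\ge4p$ is large, because $\vep\gtrsim1/\ell$ by \eqref{small}. In particular $p$ is large if $J\ne\emptyset$. With $\eta=2S_2/p$, the weights $\pi_k\le\eta$ have sum at least $p/2$. Hence (G2) shows that $M'=B_{J^c}^\top(I-\Pi_{J^c})^{-1}B_{J^c}$ satisfies $\|M'^{-1}\|\prec p/(\eta\ell)\lesssim1$. It also gives $\|(B_JB_J^\top)^{-1}\|\prec1$. Moreover $\|B\|\prec1$, by Chevet's inequality and Gaussian concentration. Block elimination in $\mathbf H$ has the successive pivots
\[
I-\Pi_{J^c}\ge\tfrac12,\qquad M',\qquad I-\Pi_J+B_JM'^{-1}B_J^\top\ge B_JB_J^\top/\|M'\| .
\]
This proves the first claim.

For $k\in J$ we have $|\nabla_{g_k}F|\le2\|\mathbf H^{-1}\|/\sqrt p$. For $k\notin J$ we have $|\nabla_{g_k}F|=2\lambda_k|M^{-1}g_k|\le4\pi_k\|\mathbf H^{-1}\||g_k|/p$. This proves the second claim, and the Poincar\'e inequality gives $\Var F\lesssim S_2/p$.

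For the lower bound, put $\xi_k=g_k^\top(M-\lambda_kg_kg_k^\top)^{-1}g_k$. Then
\[
\operatorname{Cov}(F,|g_k|^2)=\E\langle g_k,\nabla_{g_k}F\rangle=2\,\E\frac{\lambda_k\xi_k}{1+\lambda_k\xi_k}\ge2\pi_k\E\min(1,\xi_k).
\]
The variable $\xi_k$ stochastically dominates $g^\top M^{-1}g$, where $g$ is an independent standard Gaussian vector. Let $g'$ be the projection of $g$ onto $\ker\G_J$, a space of dimension at least $3p/4$. Then $g^\top M^{-1}g\ge|g'|^4/(g'^\top Mg')$. Given $g$ and $\G_J$, the denominator has mean at most $2p|g'|^2$. So $\E\min(1,\xi_k)\gtrsim1$, and Bessel's inequality for the independent variables $|g_k|^2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D} when $S_2\le p/16$]
Let $\G'$ be an independent copy of $\G$, and put
\[
V=\int_0^1\E'\,\nabla F(s\G+\sqrt{1-s^2}\,\G')\dd s .
\]
By Mehler's formula \cite[Chapter 2]{NP}, $\delta V=F-\E F$. We may thus take $\cE=0$ and $v=\E\,\partial F=\Var F$.

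Put $|U|_\pi=|\Pi^{1/2}U|/\sqrt p$. Since $\|\Pi\|/p\lesssim\kappa^{1/3}$, we have $|U|_\pi\lesssim\kappa^{1/6}|U|$. Lemma \ref{H} gives $|\nabla F|_\pi+|V|_\pi\prec\kappa^{1/2}$. Differentiating $\log\det\mathbf H$ shows that, for $i\ge1$,
\[
|\nabla^{i+1}F[U_0,\dots,U_i]|+|\langle U_0,\nabla^iV[U_1,\dots,U_i]\rangle|\le C_i\prod_{l=0}^i|U_l|_\pi,
\]
where $C_i\prec1$ does not depend on the $U_l$. Hence $|\nabla\partial F|\prec\kappa^{2/3}$, and the $L^r$ Poincar\'e inequality \cite{Pi} gives $\cT\prec\kappa^{2/3}$.

The same display implies $|\nabla^iV[U_1,\dots,U_i]|_\pi\lesssim C_i\kappa^{1/3}\prod_{l\ge1}|U_l|_\pi$. Since $\partial\G=V$, the chain rule and induction give $|\partial^j\G|_\pi\prec\kappa^{1/6+j/3}$ for $j\ge1$. Finally, $\partial^j\cT$ is a sum of terms of two kinds:
\begin{itemize}
\item $\nabla^iF[\partial^{j_1}\G,\dots,\partial^{j_i}\G]$ with $i\ge2$ and $\sum j_l=j+1$;
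\item $\langle\nabla F,\nabla^iV[\partial^{j_1}\G,\dots,\partial^{j_i}\G]\rangle$ with $i\ge1$ and $\sum j_l=j$.
\end{itemize}
Each is $\prec\kappa^{(j+2)/3}$, so Lemma \ref{criterion} applies.
\end{proof}

\section{Gaussian determinants with large weights}\label{sec:large}

In this section $S_2>p/16$, so $p$ is large by \eqref{large}. We use large constants $D$ and $C_0$, and choose $D$, $C_0$ and $\vep_0$ in this order. Integrals without limits run over $(-\infty,0]$.

\subsection{A family of resolvents}
Scale $\Lambda$ so that $\tr\Lambda(I+\Lambda)^{-1}=p-D$. For $u\in\R$ put
\[
\Pi_u=e^u\Lambda(I+e^u\Lambda)^{-1}=\diag(\pi_k(u)),
\]
\[
\zeta_u=p-\tr\Pi_u,\qquad q_u=\tr\Pi_u(I-\Pi_u),\qquad N_u=\zeta_u+q_u=p-\tr\Pi_u^2 .
\]
Then $\zeta_0=D$, $\zeta_u'=-q_u$, $|q_u'|\le q_u$ and $0\le-N_u'\le2q_u$. The weights of Section \ref{sec:main} correspond to $\zeta_u=0$. Hence $\max(q,D)\le N_0\le q+2D$, and $\kappa\asymp1/N_0$. For $u\le0$,
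\begin{equation}\label{N}
\max(\zeta_u,N_0)\le N_u\le N_0+2\zeta_u,\qquad N_u/2\le\zeta_{u-1}\le2N_u .
\end{equation}
In particular $\zeta_u\asymp N_u$ for $u\le-1$, and $\int q_uN_u^{-2}\dd u\lesssim1/N_0$. On $[-1,0]$ we have $\zeta_u\gtrsim1+|u|N_0$.

For $a\le b\le0$ let $m(a,b)=\tr\Pi_b(I-\Pi_a)$. This quantity increases with the interval $[a,b]$, and
\begin{equation}\label{m}
\tr\Pi_a(I-\Pi_b)=e^{a-b}m(a,b),\qquad\zeta_a-\zeta_b=(1-e^{a-b})m(a,b),\qquad m(a,b)\le N_a .
\end{equation}
Thus $m(a,b)\le2(\zeta_{a-1}-\zeta_b)$, and by \eqref{N},
\[
\frac{m(a,b)}{N_aN_b}\lesssim\frac1{N_0+\zeta_b}-\frac1{N_0+\zeta_{a-1}}.
\]
The integral of the right-hand side telescopes, so for $d\ge0$,
\begin{equation}\label{tele}
\int\frac{m(b-d,b)}{N_{b-d}N_b}\dd b\lesssim\frac{1+d}{N_0}.
\end{equation}

Put $\X=\Lambda^{1/2}\G$ and $K=\X\X^\top$. Let $P_*$ be the orthogonal projection onto the range of $K$, and let $Q_*=I-P_*$. Given $u\in\R$ and $z>0$, define
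\[
R=e^{-u}(M+z)^{-1},\qquad P=K(K+z)^{-1},\qquad Q=I-P,\qquad\rho=e^{-u}(K+z)^{-1}P_* .
\]
Then $\X R=\rho\X$ and $\tr R=\tr\rho$.

\begin{lemma}\label{loop}
Let $\omega$ be a deterministic diagonal matrix and let $V=\omega\Pi_u\G R$. Then
\begin{equation}\label{eq:loop}
\delta V=\tr\omega(P-\Pi_u)-(\tr R-1)\tr(\omega\Pi_uQ)+\tr(\omega\Pi_u\rho P).
\end{equation}
Moreover $\partial_VP=Q\omega\Pi_u\rho P+P\rho\Pi_u\omega Q$ and $\partial_V\tr R=-2\tr(\omega\Pi_u\rho^2P)$.
\end{lemma}

\begin{proof}
We have $P_{kk}=e^u\lambda_kg_k^\top Rg_k$ and $(\rho P)_{kk}=e^u\lambda_kg_k^\top R^2g_k$. Therefore
\[
\pi_k(u)g_k^\top Rg_k=(1-\pi_k(u))P_{kk},\qquad\operatorname{div}_{g_k}(Rg_k)=Q_{kk}\tr R-(\rho P)_{kk}.
\]
Summing over $k$ gives \eqref{eq:loop}. The other formulas follow from $\partial_V\X=\omega\Pi_u\rho\X$.
\end{proof}

For $u\le0$, a subscript $u$ on $R$, $P$, $Q$ or $\rho$ refers to the choice $z=z_u:=e^{-u}\zeta_u$. Thus $\zeta_u\rho_u=P_*-P_u$. We set
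\[
y_u=\tr\rho_u-1,\qquad Y_u(\omega)=\tr\omega(P_u-\Pi_u),\qquad Y_u=Y_u(\Pi_u),\qquad B_u=\tr(\Pi_u\rho_uP_u),
\]
and $V_u=\Pi_u\G R_u$. With $\omega=I$, identity \eqref{eq:loop} becomes
\begin{equation}\label{loopI}
\delta V_u=B_u-y_u(N_u-Y_u),\qquad\text{where }N_u-Y_u=\zeta_u+\tr\Pi_uQ_u .
\end{equation}
The vector field for Lemma \ref{criterion} will be $\int V_u\dd u$. Accordingly we write $\partial_u=\partial_{V_u}$ and $\partial=\int\partial_u\dd u$. All exchanges of derivatives and integrals are justified by $\|\Pi_u\|\le e^u\|\Lambda\|$. Finally, put $\cE_0=F-\log\det(M+D)$.

\subsection{A priori bounds}
The next proof uses the barrier of Batson, Spielman and Srivastava \cite{BSS}.

\begin{lemma}\label{edge}
If $N_0\ge C_0$, then $\|M^{-1}\|\prec1/N_0$.
\end{lemma}

\begin{proof}
Take $u=1$ and $\omega=I$ in Lemma \ref{loop}. Since $C_0$ is large, $\zeta_1\le D-(1-e^{-1})q_0\le-N_0/2$. Consequently $\tr\Pi_1Q\ge\tr\Pi_1-p\ge N_0/2$.

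First fix $z>0$ and put $t=\tr R$. On $\{t>1\}$ we have $\delta V\le t-(t-1)N_0/2$ and $|\partial_Vt|\le2t^2$. Testing against $(t-1)_+^{r-1}$ gives $\frac12N_0\E(t-1)_+^r\le2r\E t^r$, so $\|t\|_r\le2$. Letting $z\to0$ yields $\tr M^{-1}\prec1$.

Next let $\ell=\ell(\G)<e\lambda_{\min}(M)$ solve $\tr(eM-\ell)^{-1}=1$. Put $R=(eM-\ell)^{-1}$, $V=\Pi_1\G R$ and $\hat\ell=1+\ell_+$. Then $\nabla_{g_k}\ell=2e\lambda_kR^2g_k/\tr R^2$. The computation in Lemma \ref{loop}, with the extra term from $\nabla\ell$, gives
\[
\delta V=\zeta_1+\ell+e\tr(\Pi_1\X R^2\X^\top)-\frac{2e\tr(\Pi_1\X R^4\X^\top)}{\tr R^2},\qquad
\partial_V\ell=\frac{2e\tr(\Pi_1\X R^3\X^\top)}{\tr R^2}.
\]
Since $R\le I$, we have $eMR=I+\ell R\le\hat\ell$. Hence $\delta V\le-N_0/2+2\hat\ell$ and $0\le\partial_V\hat\ell\le2\hat\ell$. Testing against $f=(\hat\ell^{-r}-(8/N_0)^r)_+$ gives
\[
\tfrac14N_0\,\E f\le2r\big(\E f+(8/N_0)^r\big).
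\]
So $1/\hat\ell\prec1/N_0$. The lemma follows from $\|M^{-1}\|\le e(1+\tr M^{-1})/\hat\ell$.
\end{proof}

\begin{lemma}\label{apriori}
Uniformly in $u\le0$ and $k$,
\[
\|\rho_u\|\prec1/N_u,\qquad(Q_u)_{kk}+N_u(\rho_u)_{kk}\prec1-\pi_k(u),\qquad\tr\rho_u\prec1 .
\]
\end{lemma}

\begin{proof}
We always have $\|\rho_u\|\le1/\zeta_u$. By \eqref{N} this gives the first bound if $u\le-1$ or $N_0\le C_0$. In the remaining case, use also $\|\rho_u\|\le e\|M^{-1}\|$ and Lemma \ref{edge}.

Put $\nu(z)=z\tr(M+z)^{-1}$, and apply Lemma \ref{loop} with $\omega=I$ and $z=\theta z_u$, where $\theta\ge1$. On $\{\nu<\zeta_u\}$ we have $\tr R<1/\theta$, so $\delta V\ge\zeta_u-\nu$ and $|\partial_V\nu|\le2/\theta$. Testing against $(\zeta_u-\nu)_+^{r-1}$ gives
\[
\|(\zeta_u-\nu(\theta z_u))_+\|_r^2\le2r/\theta\qquad\text{for all }r\ge2 .
\]
Therefore the solution $\hat z$ of $\nu(\hat z)=\zeta_u/2$ satisfies $\hat z/z_u\prec1$. The matrix $E=\hat z(M+\hat z)^{-1}$ satisfies $0\le E\le I$, $\tr E=\zeta_u/2\ge D/2$ and $\zeta_uR_u\ge\min(1,z_u/\hat z)E$. By (G2) in dimension one, $1/(g^\top R_ug)\prec1$ for an independent standard Gaussian vector $g$. Let $R_u^{(k)}\ge R_u$ be the resolvent with row $k$ deleted. It is independent of $g_k$, so
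\[
(Q_u)_{kk}=\frac1{1+e^u\lambda_kg_k^\top R_u^{(k)}g_k}\le(1-\pi_k(u))\Big(1+\frac1{g_k^\top R_u^{(k)}g_k}\Big)\prec1-\pi_k(u).
\]

For the remaining bounds, note that $\rho_u\le(1+\zeta_{u-1}\|\rho_u\|)\rho_{u-1}$, where the scalar factor is $\prec1$. With $w=u-1$ we have $\rho_w\le Q_w/\zeta_w$ and $\zeta_wy_w=\tr(\Pi_w-P_w)\le\tr\Pi_wQ_w\prec q_w$. Now use \eqref{N}.
\end{proof}

\subsection{Derivatives along the vector field}
Since $\partial_w\X=\Pi_w\rho_w\X$, we have
\begin{equation}\label{rules}
\begin{aligned}
\partial_wP_v=-\partial_wQ_v&=Q_v\Pi_w\rho_wP_v+\text{transpose}&&(v\le0\text{ or }v=*),\\
\partial_w\rho_v&=Q_*\Pi_w\rho_w\rho_v-\rho_v\Pi_w\rho_wP_v+\text{transpose}&&(v\le0).
\end{aligned}
\end{equation}
We need the derivatives of the five traces
\begin{equation}\label{five}
\begin{gathered}
\tfrac12\partial_uF=\tr(\Pi_u\rho_u),\qquad B_u=\tr(\Pi_u\rho_uP_u),\qquad\tfrac1{2D}\partial_u\cE_0=\tr(\Pi_u\rho_u\rho_0),\\
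-\tfrac12\partial_wy_u=\tr(\rho_u\Pi_w\rho_wP_u),\qquad\tfrac12\partial_wY_u=\tr(\Pi_uQ_u\Pi_w\rho_wP_u).
\end{gathered}
\end{equation}
A \emph{word} is a trace obtained from one of these by repeatedly replacing a letter with one of the terms in \eqref{rules}, each time with a new index $w$. The \emph{indices} of a word are its real subscripts. Each index is carried by exactly one letter $\rho$, except for $u$ in the last trace of \eqref{five}, which is carried by none. We call that letter $\Pi_u$ \emph{exceptional}.

\begin{lemma}\label{word}
Let $\mathcal W$ be a word with smallest index $u_-$ and largest index $u_+>u_-$. Let $u'$ be the smallest index carried by a letter $\rho$. Then
\[
\mathcal W\prec e^{-c(u_+-u_-)}\min\{m(u_-,u_+),N_{u'}\}\prod_{\rho_v\text{ in }\mathcal W}N_v^{-1}.
\]
The same holds if letters $\Pi_v$ are replaced by diagonal matrices $\omega$ with $-\Pi_v\le\omega\le\Pi_v$.
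\end{lemma}

\begin{proof}
Let $(a,b)$ be a longest gap between consecutive indices, so that $b-a\gtrsim u_+-u_-$. Call a subscript \emph{low} if it is at most $a$, and \emph{high} if it is at least $b$ or equals $*$. A \emph{slot} is the product of the letters between two cyclically consecutive letters $\Pi$. The letters in a slot are functions of $K$, so they commute. A slot is \emph{mixed} if it contains a high $Q$ or $\rho$, and in addition
\begin{itemize}
\item[(i)] it is adjacent to a low non-exceptional $\Pi$, or
\item[(ii)] it contains a low $P$.
\end{itemize}

\emph{Step 1: there is a mixed slot.} We show that, at every stage of its construction, the word has a mixed slot or has all its indices on one side of the gap. For \eqref{five} this holds by inspection. A differentiation replaces a letter with subscript $v$ by $E'\Pi_w\rho_wE''$ or its transpose. Here $E'$ is a $Q$ or a $\rho$ with subscript $v$ or $*$, and $E''=P_v$ unless $E'=Q_*$. One slot is split into two, containing $E'$ and $\rho_wE''$ respectively. The other slots are unchanged.
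\begin{itemize}
\item If $E'$ is high and $w$ is low, the first new slot is mixed by (i).
\item If $E'$ is low and $w$ is high, the second new slot is mixed by (ii).
\item Suppose both are high. Then both new slots contain a high $Q$ or $\rho$, and the replaced letter was not a low $P$. So one of them is mixed if the old slot satisfied (i) or (ii). This covers the cases where the old slot was mixed and where all indices were low. If all indices were high, they remain so.
\item Suppose both are low. Then $v$ is low. If the old slot was mixed, its high $Q$ or $\rho$ survives in a slot adjacent to $\Pi_w$. If all indices were on one side, they were low and remain so.
\end{itemize}

\emph{Step 2: the estimate.} Let $\Pi_\alpha$ and $\Pi_\beta$ be the neighbours of a mixed slot, possibly the same letter. Write the slot as $E^{1/2}E_1E^{1/2}$, with $E$ chosen below. Then $\Pi_\alpha^{1/2}E^{1/2}E_1E^{1/2}\Pi_\beta^{1/2}$ has trace norm at most
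\[
\|E_1\|\,(\tr\Pi_\alpha E)^{1/2}(\tr\Pi_\beta E)^{1/2}.
\]
We bound $E_1$ and the rest of the word in operator norm, using $\|\rho_v\|\prec1/N_v$.

In case (i), let $\Pi_\alpha$ be the low neighbour, and take $E=Q_v$ or $E=N_v\rho_v$ with $v$ high. Since $Q_*\le Q_b$, Lemma \ref{apriori} gives $E_{kk}\prec1-\pi_k(b)$. By \eqref{m}, the product of the two square roots is $\prec e^{(a-b)/2}m(a,u_+)$. Here $m(a,u_+)\le N_a\le N_{u'}$, because $u'\le\alpha\le a$.

In case (ii), take $E=P_{v'}Q_v$ or $E=N_vP_{v'}\rho_v$, with $v'$ low and $v$ high. We have $P_{v'}Q_*=0$, $P_{v'}Q_v=\zeta_vP_{v'}\rho_v$ and $P_{v'}\rho_v\le P_a\rho_v=e^{a-v}\rho_aP_v$. Hence $E\le e^{a-b}N_b\rho_a$, and the product of the square roots is $\prec e^{a-b}m(a,u_+)N_b/N_a$. Here $m(a,u_+)N_b/N_a\le N_b\le N_{u'}$, because at most one index is not carried by a $\rho$.

In both cases we also have $m(a,u_+)\le m(u_-,u_+)$, which proves the bound. For the last assertion, write $\omega=\Pi_v^{1/2}\omega'\Pi_v^{1/2}$ with $\|\omega'\|\le1$.
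\end{proof}

\begin{cor}\label{der}
Let $j\ge1$, and let $Z_u$ be one of $\partial_uF$, $B_u$, $y_u$ and $Y_u/N_u$. Then
\[
\int\|\partial^jZ_u\|_r\dd u\lesssim N_0^{-j},\qquad\partial^j\cE_0\prec N_0^{-j},\qquad\partial^jY_u\prec N_0^{1-j}\ \text{ uniformly in }u.
\]
\end{cor}

\begin{proof}
In the first bound, all $j+1$ indices are integrated and each contributes a factor $N_v^{-1}$. Use the term $m(u_-,u_+)$ of the minimum, apply \eqref{tele} to the two extreme indices, and bound the other factors by $1/N_0$. In the other two bounds one index is fixed, and there are $j+1$ and $j$ letters $\rho$ respectively. Use the term $N_{u'}$ and integrate the exponential.
\end{proof}

\subsection{Fluctuations}

\begin{lemma}\label{fluct}
For $u\le0$ and deterministic diagonal $\omega$ with $\|\omega\|\le1$, we have $y_u\prec1/N_u$ and $Y_u(\omega)\prec1$. If $-\Pi_u\le N_u\omega_u\le\Pi_u$ for all $u$, then $\int Y_u(\omega_u)\dd u\prec1/N_0$.
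\end{lemma}

\begin{proof}
Put $\hat y=y_u(N_u-Y_u)$. By Lemmas \ref{loop} and \ref{apriori}, the variables $B_u$, $y_u$, $N_u\partial_uy_u$, $\partial_uY_u$ and $(N_u-Y_u)/N_u$ are all $\prec1$. So \eqref{loopI} and \eqref{moment} give $\hat y\prec1$. Next, \eqref{eq:loop} reads
\begin{equation}\label{Y}
Y_u(\omega)=\delta(\omega V_u)+y_u\tr(\omega\Pi_uQ_u)-\tr(\omega\Pi_u\rho_uP_u).
\end{equation}
The last two terms are bounded by $|\hat y|$ and $\tr\rho_u$, and $|\partial_{\omega V_u}Y_u(\omega)|\le2\tr\rho_u$. Hence $Y_u(\omega)\prec1$ by \eqref{moment}, and then $N_uy_u=\hat y+y_uY_u\prec1$.

Now take $\omega=\omega_u$ in \eqref{Y} and integrate. The last two terms contribute $\prec\int q_uN_u^{-2}\dd u\lesssim1/N_0$. The derivative of $\int Y_u(\omega_u)\dd u$ along $\int\omega_wV_w\dd w$ is
\[
2\iint\tr(\omega_uQ_u\omega_w\Pi_w\rho_wP_u)\dd u\dd w\prec N_0^{-2},
\]
by Lemma \ref{word} and \eqref{tele}. Apply \eqref{moment} once more.
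\end{proof}

\begin{lemma}\label{E0}
We have $\cE_0-\E\cE_0\prec1/N_0$.
\end{lemma}

\begin{proof}
If $N_0\ge C_0$, use $|\cE_0+D\tr\rho_0|\le D^2\|M^{-1}\|\tr\rho_0$ with Lemmas \ref{edge} and \ref{fluct}.

Let $N_0\le C_0$. Write $Z\equiv Z'$ if $Z-Z'-c\prec1$ for some deterministic $c$, and let $\G_l$ consist of the first $l$ rows of $\G$. We claim that
\begin{equation}\label{claim}
\log\det(M+z)\equiv\log(\det\G_p)^2
\end{equation}
for any scaling of $\Lambda$ and any $z\ge0$ such that
\[
z+\sum_k\frac{\lambda_k}{1+\lambda_k}=p,\qquad z+\sum_k\frac{\lambda_k}{(1+\lambda_k)^2}\le C_0 .
\]
This applies with $z=D$, and after rescaling with $z=0$, so it proves the lemma. (If the rank is $p$, the case $z=0$ of \eqref{claim} is trivial.)

Let $l=\#\{k:\lambda_k\ge1\}$. Then $|l-p|\le2C_0$ and $z+\sum_{k\le l}\lambda_k^{-1}+\sum_{k>l}\lambda_k\le4C_0$. Let $\Lambda_l=\diag(\lambda_1,\dots,\lambda_l)$. Take a singular value decomposition $\G_l=O\Sigma O'^\top$ with independent factors and Haar distributed $O,O'$. Then
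\[
\det(M+z)=\det\Lambda_l\,\det\begin{pmatrix}\mathsf a&\Sigma\\-\Sigma^\top&\mathsf b\end{pmatrix},\quad
\mathsf a=O^\top\Lambda_l^{-1}O,\quad\mathsf b=O'^\top\Big(z+\sum_{k>l}\lambda_kg_kg_k^\top\Big)O'.
\]
The matrices $\mathsf a,\mathsf b,\Sigma$ are independent. The $|l-p|$ zero rows or columns of $\Sigma$ single out a principal block $\mathsf e$ of $\mathsf a$ or $\mathsf b$, which is almost surely invertible. Let $\Sigma_0$ be the square part of $\Sigma$, and let $\mathsf a_0,\mathsf b_0$ be the corresponding blocks. Eliminating $\mathsf e$ can only decrease these blocks. So the last determinant equals $\det\mathsf e\,\det\Sigma_0^2$ times a factor between $1$ and $\det(I+ZZ^\top)$, where $Z=\mathsf a_0^{1/2}\Sigma_0^{-1}\mathsf b_0^{1/2}$. We treat the three factors in turn.

The variable $\det\mathsf e$ has the law of a Gaussian polynomial of bounded degree, or of a ratio of two such polynomials. So $\log\det\mathsf e\equiv0$ by (G3).

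Adding one row at a time shows that $\det\Sigma_0^2$ and $(\det\G_p)^2$ differ by boundedly many factors. Each factor has the law of $\chi_i^2$ or of $1+\chi_p^2/\chi_i^2$, with $1\le i\le2C_0$. So $\log\det\Sigma_0^2\equiv\log(\det\G_p)^2$.

Finally, fix a large constant $j$, and let $E$ be $\Sigma_0^{-1}$ with its $j$ largest entries replaced by zero. By Weyl's inequality for singular values,
\[
\log\det(I+ZZ^\top)\le j\log(1+|Z|^2)+|\mathsf a_0^{1/2}E\mathsf b_0^{1/2}|^2 .
\]
For a fixed unit vector $x$ we have $x^\top\mathsf ax\prec1/p$ and $x^\top\mathsf bx\prec1$. Conditionally on $\Sigma$, the two squared norms are therefore $\prec|\Sigma_0^{-1}|^2/p$ and $\prec|E|^2/p$. By interlacing, $|E|^2$ is at most the trace of an inverse Wishart matrix of size at most $p$, whose diagonal entries have law $1/\chi_i^2$ with $i>j$. Hence $|E|^2\prec p$. By (G1), $\log(1+\|\Sigma_0^{-1}\|^2/p)\prec1$. Together these give $\log\det(I+ZZ^\top)\prec1$.
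\end{proof}

\subsection{Proof of Theorem \ref{D} when $S_2>p/16$}
We verify the hypotheses of Lemma \ref{criterion} for $V=\int V_u\dd u$. Recall that $\kappa\asymp1/N_0$.

\emph{The remainder $\cE$.} Since $z_u'=-e^{-u}N_u$, we have
\[
\frac{\mathrm d}{\mathrm du}\log\det(M+z_u)=-N_u(1+y_u),\qquad P_u'=N_u\rho_uP_u .
\]
Thus $\log\det(M+D)+\int N_uy_u\dd u$ is constant. By \eqref{loopI}, $F-\E F=\delta V+\cE$, where $\cE$ is the centering of
\[
\cE_0-\int B_u\dd u-\int y_uY_u\dd u .
\]
Integration by parts in $u$ gives
\[
\int B_u\dd u=\text{const}+Y_0/N_0-\int Y_u\big((\Pi_u/N_u)'\big)\dd u,
\]
and $(\Pi_u/N_u)'$ lies between $\pm3\Pi_u/N_u$. So by Lemmas \ref{fluct} and \ref{E0}, the first two terms have fluctuations $\prec1/N_0$.

For the third term, put $\gamma_u=q_u/N_u\le1$. By Lemma \ref{apriori}, the variables $B_u$, $N_u\partial_uy_u$, $\partial_uY_u$ and $\partial_{\Pi_uV_u}Y_u$ are $\prec\gamma_u$. Indeed, the first two are controlled by $\tr\Pi_u\rho_u$, and the last two by $\|\rho_u\|\tr\Pi_uQ_u$. With these bounds, the first part of the proof of Lemma \ref{fluct} gives $N_uy_u\prec\sqrt{\gamma_u}$ and $Y_u\prec\sqrt{\gamma_u}$. Hence $\int y_uY_u\dd u\prec\int q_uN_u^{-2}\dd u\lesssim1/N_0$, and $\cE\prec1/N_0$.

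For $j\ge1$, the Leibniz rule, Corollary \ref{der} and Lemma \ref{fluct} give $\partial^j\cE\prec N_0^{-\max(1,j-1)}$. This proves the first half of \eqref{hyp}.

\emph{The term $\cT$.} From $\zeta_u\rho_u=D\rho_0+P_0-P_u$ we get $\partial F=v+\cT$, where
\[
v=2\int\frac{\tr\Pi_u(\Pi_0-\Pi_u)}{\zeta_u}\dd u,\qquad\cT=2\int\frac{D\tr(\Pi_u\rho_0)+Y_0(\Pi_u)-Y_u}{\zeta_u}\dd u .
\]
The three terms in the last numerator are $\prec1$, so $[-1,0]$ contributes $\prec(\log N_0)/N_0$. For $u<-1$ we have $\zeta_u\asymp N_u$, and $Y_u$ contributes $\prec1/N_0$ by Lemma \ref{fluct}. The other two terms are also $\prec\tr\Pi_u(I-\Pi_0)\le e^uN_u$, by Lemma \ref{apriori} and \eqref{m}. They are therefore $\prec(e^uN_u)^{1/3}$, and we conclude that $\cT\prec N_0^{-2/3}$. For $j\ge1$, Corollary \ref{der} gives $\partial^j\cT\prec N_0^{-j}$. This proves the second half of \eqref{hyp}.

\emph{The constant $v$.} Put $m_u=m(u,0)$, so that $0\le-m_u'\le m_u$. We have $\tr\Pi_u(\Pi_0-\Pi_u)=-(1-e^u)m_u'$ and $\zeta_u=D+(1-e^u)m_u$. Therefore
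\[
v=2\int\frac{-m_u'}{m_u+D}\Big(1-\frac{De^u}{\zeta_u}\Big)\dd u=2\log\frac p{N_0}+O\Big(\frac{\log N_0}{N_0}\Big)=2\sigma^2\big(1+O(\vep^{2/3})\big).
\]
Lemma \ref{criterion} now completes the proof of Theorem \ref{D}. \qed

\section{The log-radii and the Laplace method}\label{sec:laplace}

The first part of the next lemma is \cite[Theorem B]{HJP} without its additive term $2^{-p}$. It belongs to the theory of Berry--Esseen bounds for nearly Gaussian summands, for which see \cite{Ma}.

\begin{lemma}\label{radial}
Let $(G,H)$ be admissible, and put $\xi=\log\|X_1\|_2$. Then $\Var\xi\sim1/(an)$, and $\dKS(\wt\Xi,\cN)\lesssim(np)^{-1/2}$ for $n\ge n_0$ and all $p\ge1$. Under the assumptions of Theorem \ref{B}, the skewness $\gamma_n=\E\wt\xi^3$ satisfies $\sqrt n\,\gamma_n\to-ba^{-3/2}$, and uniformly in $p$,
\[
\sup_x|\P(\wt\Xi\le x)-\Phi_{\gamma_n/\sqrt p}(x)|=o((np)^{-1/2}).
\]
\end{lemma}

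\begin{proof}
By polar integration, $\xi$ has density proportional to $ge^{-nh}$. Substitute $y=\sqrt{an}(\xi-s_0)$ and divide by the value at $s_0$. For $|y|\le n^{1/10}$ the result is $e^{-y^2/2}(1+O((1+|y|^3)/\sqrt n))$. By the second condition in Definition \ref{adm}, the remaining values of $y$ contribute less than any power of $1/n$ to each fixed moment. So the density $f$ of $\wt\xi$ is $\varphi+O(n^{-1/2})$ in $L^1((1+|y|^3)\dd y)$.

Under the stronger assumptions, dominated convergence shows that the correction to the density of $y$ is
\[
n^{-1/2}\varphi(y)\big(c_1y-\tfrac16ba^{-3/2}(y^3-3y)\big)+o(n^{-1/2})
\]
in the same space, for some constant $c_1$. Standardizing removes the term $c_1y$. This gives the limit of $\sqrt n\,\gamma_n$, and both claims for $p=1$.

Let $\hat f$ be the characteristic function of $\wt\xi$, and put $d(t)=\hat f(t)-e^{-t^2/2}$. The first two moments of $f$ and $\varphi$ agree, so $|d(t)|\lesssim n^{-1/2}\min(1,|t|^3)$. Under the stronger assumptions,
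\[
d(t)=\tfrac16\gamma_n(it)^3e^{-t^2/2}+o(n^{-1/2})\min(1,|t|^3).
\]
For large $n$, the function $\theta(t)=\max(|\hat f(t)|,e^{-t^2/2})$ is at most $e^{-t^2/4}$ on $[-1,1]$ and at most $0.7$ elsewhere. For $p\ge2$,
\[
\big|\hat f(t)^p-e^{-pt^2/2}-p\,d(t)e^{-(p-1)t^2/2}\big|\le p^2|d(t)|^2\theta(t)^{p-2}.
\]
Integrate against $\mathrm dt/|t|$ over $|t|\le n$. The right-hand side gives $O((\log n)/(np))$, and $p\min(1,|t|^3)e^{-(p-1)t^2/2}$ gives $O(p^{-1/2})$. Both claims now follow from Esseen's inequality, whose remainder is $O(1/(n\sqrt p))$.
\end{proof}

\section{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}\label{sec:proofs}

\subsection{Exchanging the radii}
We work under the hypothesis of Theorem \ref{C}, which holds for admissible pairs by Lemma \ref{radial}. Constants may depend on $c$, and we may assume that $\vep$ is small. Put $F_\circ=\log\det(\langle A\Theta_i,A\Theta_j\rangle)$. Up to additive constants,
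\[
2W\overset{\rm d}=\Xi+F_\circ,\qquad F\overset{\rm d}=\Xi_0+F_\circ,
\]
where the summands are independent and $\Xi_0$ is a sum of $p$ independent copies of $\log\chi_n^2$. Let $w$, $w_0$ and $\varsigma^2$ be the variances of $\Xi$, $\Xi_0$ and $2W$. Let $\phi_\circ$, $\phi_0$ and $\phi_F$ be the characteristic functions of the centerings of $F_\circ$, $\Xi_0$ and $F$. Then $\phi_\circ=\phi_F/\phi_0$. Since $|\psi_3(x+it)|\le\psi_3(x)$,
\begin{equation}\label{phi0}
\log\phi_0(t)=-\tfrac12w_0t^2+\tfrac16p\,\psi_2(n/2)(it)^3+O(pt^4/n^3).
\end{equation}
Here $w_0\asymp p/n$, and $p/n^2\lesssim\vep w_0^{3/2}$ by \eqref{range}.

We claim that
\begin{equation}\label{decay}
e^{-wt^2/2}|\phi_\circ(t)|\le e^{-c'w_0t^2}\qquad(|t|\le n).
\end{equation}
If $n\Var(\log\|X_1\|_2)\ge c/2$, this is clear and holds for all $t$. Otherwise $p-1\ge cn/2$. The Gram matrix of the $\Theta_i$ is independent of their span, so $F_\circ$ contains the logarithm of \eqref{miles} as an independent summand. The product formula for $\Gamma$ gives
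\[
|\phi_\circ(t)|^2\le\prod_{j=1}^{p-1}\prod_{l\ge0}\frac{1+t^2/(l+n/2)^2}{1+t^2/(l+(n-j)/2)^2}.
\]
Every factor is at most $1$. For $|t|\le n$, those with $n\le l<2n$ are at most $e^{-c''jt^2/n^3}$. This proves \eqref{decay}. Letting $t\to0$ shows that $\varsigma^2\ge2c'w_0$. Since $\Var F\le\varsigma^2+w_0$, we also have $\varsigma^2\gtrsim\Var F$.

Let $|\eta|\lesssim p/n^2$. Consider the signed measure with Fourier transform $e^{-wt^2/2}(1+\eta(it)^3/6)$. Let $\mathfrak e$ be the uniform distance between its distribution function and that of $\Xi-\E\Xi$. Replacing $\Xi-\E\Xi$ by this measure changes the distribution function of $2(W-\E W)$ by at most $\mathfrak e$. The resulting Fourier transform is
\[
\phi(t)=e^{-wt^2/2}\big(1+\tfrac\eta6(it)^3\big)\phi_F(t)/\phi_0(t).
\]
Put $\gamma=(\eta+\E(F_\circ-\E F_\circ)^3)/\varsigma^3$. By Theorem \ref{D} and the additivity of cumulants, $\gamma=O(\vep)$.

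Define $T_0$ by $c'w_0T_0^2=3\log(1/\vep)$. For $|t|\le T_0$ we have $p|t|^3/n^2\lesssim1$, so $|1/\phi_0(t)|\lesssim\vep^{-3/(2c')}$ by \eqref{phi0}. Apply Theorem \ref{D} with $L\ge2+3/(2c')$ and multiply out the expansions. With $x=\varsigma t$ we get
\[
\big|\phi(t)-e^{-x^2/2}(1+\tfrac\gamma6(ix)^3)\big|\lesssim\vep^{4/3}(x^4+|x|^7)e^{-x^2/2}+\vep^2\min(1,|x|).
\]
This remains true for $|t|>T_0$ wherever \eqref{decay} holds, since both terms on the left are then $O(\vep^2)$.

We use the smoothing inequality in the form of \cite[XVI.3, Lemma 1]{Fe}. Let $f$ be the difference between a distribution function and $\Phi_\gamma$, with $\gamma$ bounded. Then $\sup|f|\le2\sup|f*k_T|+C/T$, where $k_T$ is a probability density whose Fourier transform is supported in $[-T,T]$. Let $T\le\vep^{-2}$ be such that \eqref{decay} holds for $|t|\le T/\varsigma$. Fourier inversion then gives
\begin{equation}\label{final}
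\sup_x|\P(\wt W\le x)-\Phi_\gamma(x)|\le2\mathfrak e+C\vep^{4/3}+C/T .
\end{equation}

\subsection{Proofs of Theorems \ref{C} and \ref{A}}
Take $\eta=0$ and $T=\min(\vep^{-2},n\varsigma)$. Then $\mathfrak e=\dKS(\wt\Xi,\cN)$, and $n\varsigma\gtrsim\sqrt{np}\gtrsim1/\vep$. Since $\gamma=O(\vep)$, \eqref{final} proves Theorem \ref{C}. Theorem \ref{A} follows from Theorem \ref{C}, Lemma \ref{radial} and \eqref{range}. \qed

\subsection{Proof of Theorem \ref{B}}
By \eqref{range}, $\vep\to0$ forces $n\to\infty$. Take $\eta=\E(\Xi-\E\Xi)^3$, so that $\gamma=\E\wt W^3$. Lemma \ref{radial} gives $|\eta|\lesssim p/n^2$ and $\mathfrak e=o((np)^{-1/2})=o(\vep)$. Here \eqref{decay} holds for all $t$, so we may take $T=\vep^{-2}$ in \eqref{final}. This proves the expansion. The formula for $\dKS$ follows because $\sup_x|(x^2-1)\varphi(x)|=1/\sqrt{2\pi}$.

For $A=I$, identity \eqref{miles} shows that the $k$-th cumulant of $F_\circ/2$ is
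\[
2^{-k}\sum_{j=1}^{p-1}\big[\psi_{k-1}(\tfrac{n-j}2)-\psi_{k-1}(\tfrac n2)\big].
\]
By Lemma \ref{radial}, $\Xi/2$ has variance $(1+o(1))p/(an)$ and third cumulant $-(b+o(1))p/(a^3n^2)$. Adding the cumulants gives \eqref{gamma}. \qed

\begin{thebibliography}{99}
\bibitem{AHMP} J. Angst, R. Herry, D. Malicet and G. Poly. Sharp total variation rates of convergence for fluctuations of linear statistics of $\beta$-ensembles. arXiv:2403.17211.
\bibitem{BS} Z. D. Bai and J. W. Silverstein. CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 32 (2004).
\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41 (2012).
\bibitem{CW} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8 (2001).
\bibitem{Ch} S. Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143 (2009).
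\bibitem{CD} Z. Chen and J. J. Dongarra. Condition numbers of Gaussian random matrices. \emph{SIAM J. Matrix Anal. Appl.} 27 (2005).
\bibitem{Fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.
\bibitem{GKT} J. Grote, Z. Kabluchko and C. Th\"ale. Limit theorems for random simplices in high dimensions. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 16 (2019).
\bibitem{GHT} A. Gusakova, J. Heiny and C. Th\"ale. The volume of random simplices from elliptical distributions in high dimension. \emph{Stochastic Process. Appl.} 164 (2023).
\bibitem{HKLNP} W. Hachem, O. Khorunzhiy, P. Loubaton, J. Najim and L. Pastur. A new approach for mutual information analysis of large dimensional multi-antenna channels. \emph{IEEE Trans. Inform. Theory} 54 (2008).
\bibitem{HJP} J. Heiny, S. Johnston and J. Prochno. Thin-shell theory for rotationally invariant random simplices. \emph{Electron. J. Probab.} 27 (2022); arXiv:2103.11872.
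\bibitem{LLW} G. Lambert, M. Ledoux and C. Webb. Quantitative normal approximation of linear statistics of $\beta$-ensembles. \emph{Ann. Probab.} 47 (2019).
\bibitem{Ma} L. Mattner. A convolution inequality, yielding a sharper Berry--Esseen theorem for summands Zolotarev-close to normal. \emph{Theory Probab. Math. Statist.} 111 (2024).
\bibitem{Mi} R. E. Miles. Isotropic random simplices. \emph{Adv. Appl. Probab.} 3 (1971).
\bibitem{NP} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
\bibitem{Pi} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.
\bibitem{SL} X. Shan and Y. Li. A note on ``The volume of random simplices from elliptical distributions in high dimension''. arXiv:2607.02169.
\bibitem{Zh} H. Zhao. Sharp Berry--Esseen bounds for the log determinant of a Gaussian sample correlation matrix. arXiv:2608.12242.
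\end{thebibliography}

\end{document}
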